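\documentclass[12pt,leqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,booktabs,enumerate}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oM}{\overline{M}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\nm}{\trianglelefteq}
\newcommand{\Case}[1]{\par\smallskip\textsc{Case} #1.\ }
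\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{table}{section}

\title[Subgroups with few orbits on subspaces]{Subgroups of Classical Groups with Few Orbits\\ on Subspaces of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the subgroups of finite classical groups that are transitive on an isometry class of subspaces, with no restriction on the class and including the four-dimensional orthogonal groups of plus type. We then allow several orbits. A subgroup with $t$ orbits on a class of $k$-subspaces, where $k$ and $n-k$ exceed a constant multiple of $t$, is shown to induce a classical group on a section of the natural module of codimension $O(t)$. For classes that are not close to the maximal totally singular subspaces we find the exact threshold for the number of orbits.
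\end{abstract}
\maketitle

\section{Introduction}

Hering's description~\cite{H} of the semilinear groups that are transitive on $1$-subspaces is the model for a series of results about spaces carrying a form. Kantor and Liebler~\cite{KaL} settled several cases of small dimension, and Liebeck, Praeger and Saxl~\cite{Reg} treated the actions needed in their work on regular subgroups. Giudici, Glasby and Praeger~\cite{GGP} then dealt with totally singular subspaces and with nondegenerate subspaces. They set aside the other isometry types, which are the great majority, and also the groups of type $\Or_4^+$.

This paper has two aims. The first is to remove both restrictions. By a \emph{family} we mean an orbit, of length greater than one, of the isometry group on subspaces. The families covered by~\cite{GGP} will be called \emph{standard} (see Subsection~\ref{ss:types}).

\begin{theorem}\label{T:A}
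Let $V$ be a finite vector space of dimension $n\ge3$ with a nondegenerate alternating, hermitian or quadratic form, and let $\cU$ be any family of subspaces of $V$. If a group $H$ of semisimilarities is transitive on $\cU$, then either $H$ contains the classical group $\Omega$ of the form, or $H$ is given by the results listed in Table~$\ref{Tab:gloss}$.
\end{theorem}

\begin{table}[ht]
\caption{Where each case is treated.}\label{Tab:gloss}
\begin{tabular}{lll}
\toprule
Type & Families & Result\\
\midrule
all but $\Or_4^+$ & standard & \cite{GGP}, with \cite[\S2]{GGS}\\
unitary, symplectic & nonstandard & Theorem~\ref{T:USp}\\
orthogonal, $n$ odd and $q$ even & nonstandard & Theorem~\ref{T:odd}\\
other orthogonal, not $\Or_4^+$ & nonstandard & Theorem~\ref{T:O}\\
$\Or_4^+$ & all & Theorem~\ref{T:O4}, Remark~\ref{R:q2}\\
\bottomrule
\end{tabular}
\end{table}

The conditions in Theorems~\ref{T:USp}, \ref{T:odd} and~\ref{T:O} are both necessary and sufficient.

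The second aim is to replace transitivity by a bound on the number of orbits. Reducible subgroups now give many examples, since the stabiliser of a small subspace has few orbits on every family. We show that these are essentially the only examples. Say that $H$ is \emph{classical on a section of codimension $c$} if there are $H$-invariant subspaces $Y\le X$ with $\dim X/Y=n-c$ such that $H$ induces on $X/Y$ a group of semisimilarities of a nondegenerate form containing the group $\Omega$ of that form. The form is to be of the same kind as that on $V$, except that in characteristic $2$ we allow alternating and quadratic forms to replace each other. A family $\cU$ has \emph{depth at least $j$} if, for $U\in\cU$, one of $U$, $U^\perp$ contains a totally singular $j$-subspace and the other contains an orthogonal sum of $j$ hyperbolic planes. For instance, this holds whenever $2j+2\le\dim U\le n/2-j-1$.

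\begin{theorem}\label{T:B}
Let $V$ be as in Theorem~$\ref{T:A}$, with $V^\perp=0$. Let $j\ge4$ and $n\ge30j$, and let $\cU$ be a family of depth at least $j$. If a group $H$ of semisimilarities has $t\le j$ orbits on $\cU$, then $H$ is classical on a section of codimension at most $t$.
\end{theorem}

The bound $t\le j$ is best possible, and the statement is false for $j=3$ (Remark~\ref{R:sharp}). At the cost of the constants, the hypothesis on the isometry type can be dropped.

\begin{theorem}\label{T:C}
There is an absolute constant $C$ with the following property. Let $V$ be as in Theorem~$\ref{T:A}$, with $V^\perp=0$, and let $\cU$ be any family of $k$-subspaces. If a group $H$ of semisimilarities has $t$ orbits on $\cU$ and $\min(k,n-k)\ge Ct$, then $H$ is classical on a section of codimension at most $48t$.
\end{theorem}

The assumption $V^\perp=0$ costs little: otherwise one may pass to the symplectic space $V/V^\perp$.

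Two developments since~\cite{GGP} are closely related. Guralnick, Li, Wang and Xia~\cite{GLWX}, building on~\cite{LPS,LX}, have completed the classification of the factorisations of almost simple groups. A transitive subgroup gives a factorisation, so the examples in Theorems~\ref{T:odd} and~\ref{T:O} are implicit in that classification. What we add there is an explicit list by isometry type, with a short proof that does not use~\cite{GLWX}. The groups of type $\Or_4^+$ are not almost simple, and intransitive subgroups give no factorisation, so Theorems~\ref{T:O4}, \ref{T:B} and~\ref{T:C} lie outside its scope. For intransitive groups, the closest result we know is the classification by Feng and Xiang~\cite{FX} of the subgroups with two orbits on singular points, which also excludes type $\Or_4^+$.

Our main tool is an inequality in the style of Livingstone and Wagner~\cite{LW}: every subgroup has at least as many orbits on a family of depth $j$ as on the totally singular $j$-subspaces (Lemma~\ref{L:LW}). Inequalities of this kind, proved by showing that an incidence map is injective, are due to Kantor~\cite{Ka} for projective spaces and to Lehrer~\cite{Le} for totally isotropic subspaces. We combine ours with~\cite{GGP} to prove Theorem~\ref{T:A}, and with theorems of Aschbacher~\cite{As} and Liebeck~\cite{Li} to prove Theorems~\ref{T:B} and~\ref{T:C}.

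Section~\ref{S:not} contains notation, quoted results and the orbit inequality. Unitary and symplectic groups are treated in Section~\ref{S:USp}, and orthogonal groups in Sections~\ref{S:odd}, \ref{S:O} and~\ref{S:O4}. Theorems~\ref{T:B} and~\ref{T:C} are proved in Section~\ref{S:few}.

\begin{remark}
Our results stop short in two places. In type $\Or_4^+$ we restrict the two projections of $H$ to known lists, but when neither contains $\PSL_2(q)$ we do not enumerate the subdirect products that are transitive. Also, Theorems~\ref{T:B} and~\ref{T:C} need $n$ to be large compared with $t$, so we do not classify the subgroups with two orbits in small dimension or on subspaces of small dimension.
\end{remark}

\section{Strategy and notation}\label{S:not}

\subsection{Notation for classical groups}
Let $q=p^f$ with $p$ prime. The space $V$ has dimension $n$ and Witt index $m$ over a field $\F$ of order $\theta$, where $\theta=q^2$ in the unitary case and $\theta=q$ otherwise. Its sesquilinear (or polar) form is $\beta$. We have $V^\perp=0$ unless the form is quadratic, $n$ is odd and $q$ is even. We write $\Gamma$ for the group of semisimilarities, $I$ for the isometry group, and $\Omega$ for $\SU(V)$, $\Sp(V)'$ or the derived group of the orthogonal group. A bar denotes an image modulo scalars. Throughout, $H\le\Gamma$, and when we speak of orbits of $H$ on $\cU$ it is understood that $H$ leaves $\cU$ invariant.

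Subspaces of dimension $1$ and $2$ are \emph{points} and \emph{lines}, although we keep the usual term `hyperbolic plane'. Isotropic vectors for an alternating or hermitian form are also called singular, and $\cP_r$ is the set of totally singular $r$-subspaces. By Zsigmondy's theorem, if $e\ge3$ and $(p,e)\ne(2,6)$ then $p^e-1$ has a primitive prime divisor, and any such prime exceeds $e$.

\subsection{Types of subspaces}\label{ss:types}
For $U\in\cU$, let $R$ be the subspace of singular vectors in $U\cap U^\perp$, and put $r=\dim R$ and $W=R^\perp/R$.

If $V^\perp=0$ then the families are the isometry classes, by Witt's theorem, and $H$ has the same number of orbits on the families of $U$ and $U^\perp$. We call $\cU$ standard if $U$ or $U^\perp$ is totally singular, nondegenerate or a point. For a nonstandard family, therefore, either
\begin{itemize}
\item[$\circ$] $r\ge1$, and $U/R$ and $U^\perp/R$ are both nonzero; or
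\item[$\circ$] $r=0$, the form is quadratic, $q$ is even, $U\cap U^\perp$ is a nonsingular point, and $\dim U$ is odd with $3\le\dim U\le n-3$.
\end{itemize}

If $V^\perp\ne0$, so that $n=2m+1$, we call $\cU$ standard if $U$ is totally singular, a point, or nondegenerate of dimension $2m$ or at most $m$, or if $V^\perp\le U$ and $U/V^\perp$ lies in a standard family of $V/V^\perp$. For $n=3$ every family is standard.

\subsection{Some known results}
Theorem numbers in~\cite{GGP} refer to the arXiv version.

\begin{proposition}[{\cite[Theorems 3.4, 3.5, 4.1, 4.2, 5.2, 5.3, 6.2, 7.1, 8.4]{GGP}}]\label{P:GGP}
Suppose that $V^\perp=0$, that $V$ is not of type $\Or_4^+$, and that $\Omega\not\le H$.
\begin{enumerate}[{\rm(a)}]
\item Let $V$ be unitary or orthogonal, and let $H$ be transitive on $\cP_r$, where $r\ge1$ and $n-2r\ge2$. Then $H$ is as in Table~$\ref{Tab:GGP}$.
\item Let $V$ be symplectic with $m\ge2$. If $H$ is transitive on $\cP_r$ then $r\in\{1,m\}$. If moreover $r=1$ and $q$ is even, then $H$ has a normal subgroup $H_0=\Sp_{2a}(q^b)$ with $m=ab>a$, or $H_0=\G_2(q^b)'$ with $m=3b$.
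\item Let $V$ be symplectic with $m\ge3$ and $q$ even. If $H$ is transitive on the nondegenerate $k$-subspaces, where $2\le k\le m$, then $k=2$ and $H$ has a normal subgroup $\Sp_m(q^2)$, or $\G_2(q^2)$ with $m=6$, or $\G_2(q)'$ with $m=3$.
\end{enumerate}
In {\rm(b)} and {\rm(c)}, a group over $\F_{q^b}$ with $b>1$ preserves an $\F_{q^b}$-structure on $V$.
\end{proposition}

\begin{table}[ht]\small
\caption{Subgroups $H$ transitive on $\cP_r$.}\label{Tab:GGP}
\begin{tabular}{lll}
\toprule
$V$ & $r$ & Normal subgroup $H_0$ of $H$, or other information\\
\midrule
$\mathrm U_4(3)$ & $1$ & $4{\cdot}\PSL_3(4)$, and $\oH\le\PSL_3(4).2^2$\\
$\mathrm U_9(2)$ & $1$ & $3{\cdot}\mathrm J_3$\\
$\Or_4^-(q)$ & $1$ & either $q=3$, or $\oH\le \mathrm C_{q^2+1}\rtimes\mathrm C_{4f}$\\
$\Or_5(3)$ & $1$ & $\oH$ lies in the monomial group $2^4{:}\Sym_5$\\
$\Or_6^+(2)$ & $1,2$ & $\Alt_7$\\
$\Or_6^-(q)$ & $1$ & $\SU_3(q)$; $3^{1+2}_\pm$, $3^3$ $(q=2)$; $\PSL_2(7)$ $(q=3)$;\\
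 & & $3{\cdot}\Alt_7$ $(q=5)$; $\mathrm C_{19}$ $(q=8)$\\
$\Or_6^-(3)$ & $1,2$ & $2{\cdot}\PSL_3(4)$\\
$\Or_7(q)$ & $1$ & $\G_2(q)$\\
$\Or_8^+(q)$ & $1$ & $\Spin_7(q)$ (irreducible); $\Alt_9$ $(q=2)$\\
$\Or_8^+(3)$ & $1$ & $2{\cdot}\Alt_c$ $(c=8,9)$, $2^{1+6}_+.\Alt_c$ $(c=7,8)$, $4{\cdot}\PSL_3(4)$, $2{\cdot}\Sp_6(2)$\\
$\Or_8^+(3)$ & $1,3$ & $2{\cdot}\Omega_8^+(2)$\\
$\Or_{10}^-(2)$ & $1$ & $\Alt_{12}$, $\mathrm M_{12}$\\
$\Or_n^\pm(q)$, $n\ge8$ & $1$ & $\SU_{n/2}(q)$; $3{\cdot}\mathrm J_3<\SU_9(2)$ $(n=18,\ q=2)$\\
\bottomrule
\end{tabular}
\end{table}

We use the following standard facts about these groups; see \cite[Chapter~5]{LPS}, \cite[\S4.3]{W} and~\cite{Atlas}.

\begin{lemma}\label{L:facts}
\begin{enumerate}[{\rm(a)}]
\item The subgroup $\G_2(q)'$ of $\Omega_7(q)$ is transitive on $\cP_1$ and on the nondegenerate hyperplanes of each type. The stabiliser of a hyperplane of minus type is transitive on its singular points. That of a hyperplane of plus type contains $\SL_3(q)$, which is transitive on its vectors of any given nonzero norm.
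\item For $q$ even, $\G_2(q)'$ is transitive on the nondegenerate lines of the symplectic space $V/V^\perp$. The stabiliser of such a line in $\G_2(q)$ is $\SL_2(q)\times\SL_2(q)$, inducing $\Omega_4^+(q)$ on the orthogonal complement. In $\G_2(2)'$ it is $\SL_2(2)\times\mathrm C_3$.
\item The subgroup $\Spin_7(q)$ of $\Omega_8^+(q)$ is transitive on each family of nonsingular points, and the stabiliser of a nonsingular vector $v$ acts on $v^\perp$ as $\G_2(q)$.
\item A subgroup $\Alt_9$ of $\Omega_8^+(2)$ that is transitive on $\cP_1$ is self-normalising in $\Gamma$. It is transitive on the $120$ nonsingular points, and the stabiliser of $\la v\ra$ acts on $v^\perp/\la v\ra$ as $\Sp_2(8).3$.
\item The subgroup $2{\cdot}\PSL_3(4)$ of $\Omega_6^-(3)$ has two orbits on $\cP_1$, each with stabiliser $\Alt_6$ modulo scalars.
\end{enumerate}
\end{lemma}

In a $7$-dimensional orthogonal space, a $5$-subspace $U$ with $r=1$ and $U/R$ nondegenerate of minus type has the form $R^\perp\cap X$, where $X$ is a hyperplane of minus type containing $R$. So (a) gives:
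\begin{equation}\label{E:G2}
\text{$\G_2(q)'$ is transitive on these $5$-subspaces.}
\end{equation}

The next statement combines~\cite{As} with~\cite[Theorem~4.1]{Li}, applied to a maximal subgroup of $\oH\,\overline\Omega$ containing $\oH$; the geometric classes are described in~\cite[Chapter~4]{KL}. Normalisers of groups of symplectic type fall under (a), since modulo scalars their order is at most $n^{2\log_2n+3}\log_2\theta$.

\begin{proposition}\label{P:max}
Suppose that $V^\perp=0$, $n\ge100$, $H$ is irreducible and $\Omega\not\le H$. Then $H\le M\le\Gamma$, where one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $|\oM|<\theta^{3n}$.
\item $M$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_s$ into $s\ge2$ subspaces of equal dimension. These are nondegenerate and pairwise orthogonal, or $s=2$ and they are totally singular.
\item $M$ preserves a tensor decomposition $V=V_1\otimes\dots\otimes V_s$ with $2\le\dim V_1\le\dots\le\dim V_s$, where $s=2$ or the dimensions are equal. For some $Y\le V_s$ with $\dim Y\ge\frac14\dim V_s$, the subspace $V_1\otimes\dots\otimes V_{s-1}\otimes Y$ is totally singular.
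\item $M$ preserves up to scalars the span $V_0$ of a basis over a subfield of prime index $b$, and $V_0$ contains a basis of a totally singular subspace of dimension at least $n/2-1$.
\item $V$ is the fully deleted permutation module of $\Sym_c$, where $c\in\{n+1,n+2\}$, and $\oM\le\Sym_c$.
\item $V$ is a space over an extension $K$ of $\F$ of prime degree $b$, and $M$ consists of semisimilarities of a nondegenerate $K$-form whose singular vectors are singular in $V$ and whose sesquilinear form $\kappa$ satisfies $\beta=\Tr_{K/\F}\circ\kappa$.
\item $V$ is symplectic, $q$ is even, and $M$ is the group of semisimilarities of a quadratic form with polar form $\beta$.
\end{enumerate}
\end{proposition}

\subsection{An orbit inequality}

\begin{lemma}\label{L:LW}
If $V^\perp=0$ and $\cU$ has depth at least $j\ge1$, then $H$ has at least as many orbits on $\cU$ as on $\cP_j$.
\end{lemma}

\begin{proof}
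We may assume that $U$ contains $L=\la e_1,\dots,e_j\ra\in\cP_j$ and that $U^\perp$ contains an orthogonal sum $Z$ of $j$ hyperbolic planes. For $\varphi\colon\cP_j\to\mathbb C$ define $\varphi^*\colon\cU\to\mathbb C$ by $\varphi^*(U')=\sum_{L'\le U'}\varphi(L')$. The map $\varphi\mapsto\varphi^*$ commutes with $H$, so it suffices to show that it is injective.

Suppose that $\varphi^*=0$ and $\varphi(L_0)\ne0$. Averaging, we may take $\varphi$ to be invariant under $I_{L_0}$. The \emph{type} of $L'\in\cP_j$ is the pair $(a,c)$, where $a=\dim(L'\cap L_0)$ and $c$ is the rank of $\beta$ on $L'\times L_0$; note that $a+c\le j$. By Witt's theorem $\varphi(L')$ depends only on the type. Let $(a,c)$ be the lexicographically least type on which $\varphi$ is nonzero.

Choose $f_1,\dots,f_j\in Z^\perp$ spanning a totally singular subspace, with $\beta(e_i,f_k)=\delta_{ik}$, and a basis $z_1,\dots,z_j$ of a totally singular subspace of $Z$. After moving $U$, $L$ and $Z$ by an isometry, we may assume that
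\[
L_0=\la e_1,\dots,e_a,\ f_{a+1}+z_{a+1},\dots,f_{a+c}+z_{a+c},\ z_{a+c+1},\dots,z_j\ra .
\]
As $U\le Z^\perp$, we have $U\cap L_0=\la e_1,\dots,e_a\ra$. Let $L'\le U$ have type $(a',c')$. Then $a'\le a$. If $a'=a$ then $L'$ is perpendicular to $e_1,\dots,e_a$ and to $Z$, so $c'\le c$. Finally $L$ has type $(a,c)$. Hence $\varphi^*(U)$ is a positive multiple of $\varphi(L)\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{L:red}
Suppose that $V^\perp=0$ and that $\cU$ is nonstandard.
\begin{enumerate}[{\rm(a)}]
\item If $r\ge1$, then $H$ is transitive on $\cU$ if and only if $H$ is transitive on $\cP_r$ and $H_R$ is transitive on the family of $U/R$ in $W$.
\item Suppose that $U/R$ and $U^\perp/R$ both contain singular points, as they do if $r=0$. Then $r+1<m$, and if $H$ is transitive on $\cU$ then it is transitive on $\cP_{r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), consider the equivariant map $U\mapsto R$. In (b), neither $U/R$ nor $U^\perp/R$ has a singular point in its radical, so each contains a hyperbolic plane. Thus $W$ has Witt index at least $2$, and the family of $U/R$ has depth at least $1$. By Lemma~\ref{L:LW}, $H_R$ is transitive on the singular points of $W$.
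\end{proof}

\section{Unitary and symplectic groups}\label{S:USp}

\begin{theorem}\label{T:USp}
If $V$ is unitary or symplectic and $H$ is transitive on a nonstandard family, then $\Omega\le H$.
\end{theorem}

\begin{proof}
Suppose that $\Omega\not\le H$. Here $r\ge1$. If $V$ is symplectic, Lemma~\ref{L:red}(b) contradicts Proposition~\ref{P:GGP}(b). So $V$ is unitary, and by Table~\ref{Tab:GGP} we have $r=1$ and two cases.

\Case{$(n,q)=(9,2)$} The prime $43$ divides $|\mathrm{GU}_7(2)|$ but not the order of the stabiliser of $U/R$, so it divides $|\cU|$. As $3{\cdot}\mathrm J_3$ is absolutely irreducible, $\oH\le\Aut(\mathrm J_3)$, whose order is prime to $43$.

\Case{$(n,q)=(4,3)$} The group $H_R$ is transitive on the six nonsingular points of $W$. Let $S=\PSL_3(4)$. As $\oH/S$ is a $2$-group, $S_R$ does not induce a $2$-group on these points. Now $S_R$ is soluble and its index in $S$ divides $|\cP_1|=280$, so $S_R=3^2{:}Q_8$ by~\cite{Atlas}. It induces a subgroup of $\mathrm{P\Gamma U}_2(3)$, which has order $48$. Hence the minimal normal subgroup $3^2$ acts trivially, a contradiction.
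\end{proof}

\section{Orthogonal groups in odd dimension and even characteristic}\label{S:odd}

Let $n=2m+1\ge5$ and let $q$ be even. We identify $\overline\Gamma$ with $\Sp_{2m}(q)\rtimes\mathrm C_f$ acting on the symplectic space $\tV=V/V^\perp$, and write $\tU$ for the image of $U$. The subspaces $U$ not containing $V^\perp$ correspond bijectively to the pairs $(\tU,Q_U)$, where $Q_U$ is a quadratic form on $\tU$ with polar form $\beta$. Below, $\Sp_{2a}(q^b)$ denotes an extension field subgroup, and a further factor $bf$ denotes $\Gal(\F_{q^b}/\F_2)$.

\begin{theorem}\label{T:odd}
Let $\cU$ be nonstandard and suppose that $\Omega\not\le H$. Then $H$ is transitive on $\cU$ if and only if $V^\perp\not\le U$ and a row of Table~$\ref{Tab:odd}$ holds.
\end{theorem}

\begin{table}[ht]\small
\caption{The examples for Theorem~\ref{T:odd}.}\label{Tab:odd}
\begin{tabular}{llll}
\toprule
$U$ & $m$ & $q$ & $H$\\
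\midrule
$\dim U=2m-1$, $r=1$, & $2$ & all & $\Sp_2(q^2)\nm H$\\
\quad $U/R$ of minus type & $3$ & all & $\G_2(q)'\nm H$\\
 & $3$ & $2,8$ & $\oH=\Sp_2(q^3).3f$\\
\midrule
$\dim U=2m-1$, $r=0$ & $3$ & all & $\G_2(q)'\nm H$\\
 & even & $2,4$ & $\oH=\Sp_m(q^2).2f$\\
 & $6$ & $2,4$ & $\oH=\G_2(q^2).2f$\\
\midrule
$\dim U=4$, nondegenerate & $3$ & $2$ & $\G_2(2)'\nm H$\\
\quad of minus type & $3$ & $4$ & $\oH=\G_2(4).2$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
If $H$ is transitive on $\cU$ then it is transitive on the family of $\tU$, which is therefore standard by Theorem~\ref{T:USp}. In particular $V^\perp\not\le U$.

Suppose that $\tU$ is totally isotropic. As $\cU$ is nonstandard, $\dim U=r+1\ge2$, and $H$ is transitive on $\cP_r(\tV)$ and $\cP_{r+1}(\tV)$. Proposition~\ref{P:GGP}(b) gives $m=2$ and $\Sp_2(q^2)\nm H$. But then $H$ preserves a spread of totally isotropic lines, a contradiction. So either $\tU$ is nondegenerate with $m<\dim U<2m$, or, by Proposition~\ref{P:GGP}(b) again, $\tU=x^\perp$ for some $x\ne0$.

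\Case{1: $\tU$ is nondegenerate} By Proposition~\ref{P:GGP}(c), $\dim\tU^\perp=2$ and $m\ge3$. Suppose that $H$ preserves a structure over $K=\F_{q^2}$. Then $H_{\tU}$ fixes the nondegenerate line $\tU\cap K\tU^\perp$. The restriction of $Q_U$ to this line can have either type, so $H$ is intransitive.

Hence $m=3$ and $\G_2(q)'\nm H$. By Lemma~\ref{L:facts}(b), $H$ is transitive on the family of $\tU$, and $H_{\tU}$ preserves a form $Q_0$ of plus type on $\tU$. So $U$ has minus type. The forms of minus type on $\tU$ are $Q_0+\beta(v,\cdot)^2$, where $Q_0(v)$ has absolute trace $1$. The group $H_{\tU}\cap\G_2(q)'$ is transitive on the vectors with a given nonzero value of $Q_0$. So $H$ is transitive if and only if the field automorphisms it induces are transitive on the $q/2$ elements of absolute trace $1$. This gives the last two rows.

\smallskip
Now let $\tU=x^\perp$, and let $H_0$ and $b$ be as in Proposition~\ref{P:GGP}(b). Put $K=\F_{q^b}$ and $\Tr=\Tr_{K/\F}$. The restriction of $Q_U$ to $Kx$ is $\alpha x\mapsto\Tr(c\alpha^2)$ for a unique $c\in K$. The stabiliser of $\la x\ra$ in $\oH$ acts on these parameters $c$ through $\F^\times\rtimes\Gal(K/\F_2)$.

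\Case{2: $Q_U(x)=0$} Here $r=1$, $\Tr(c)=0$, and $Q_U$ is a form on $x^\perp/\la x\ra$ of a given type. Suppose that $b=1$, so $H_0=\G_2(q)'$. For minus type $H_0$ is transitive by~\eqref{E:G2}. For plus type, $|\cU|$ is divisible by $q^2+1$, and hence by a primitive prime divisor of $2^{4f}-1$, whereas $|\Aut(H_0)|$ is not.

Let $b\ge2$. The subspace $Kx/\la x\ra$ is totally isotropic of dimension $b-1$. So $c=0$ and $c\ne0$ both occur, and $H$ is intransitive, unless the type is minus and $b=m$. Assume the latter, so that $H_0=\Sp_2(K)$. Write $\tV=Kx\oplus Ky$ with $x^\perp=Kx\oplus Ny$, where $N=\ker\Tr$ and $\beta(\alpha x,\tau y)=\Tr(\alpha\tau)$. Each $c\in N\setminus\{0\}$ arises from $q^{m-1}/2$ of the $q^{m-1}(q^{m-1}-1)/2$ forms of minus type. The $K$-transvection $y\mapsto y+\lambda x$ fixes $c$ and changes $Q_U(\tau y)$ by $\Tr((c\lambda^2+\lambda)\tau^2)$. This vanishes for all $\tau\in N$ only if $c\lambda^2+\lambda\in\F$, which holds for at most $2q$ values of $\lambda$. So these $q^m$ transvections are transitive on the forms with given $c$.

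Since $H_0$ also induces $\F^\times$ on the parameters, $H$ is transitive if and only if its image in $\Gal(K/\F_2)$ is transitive on the $(q^{m-1}-1)/(q-1)$ points of $N$. This is automatic if $m=2$. For $m\ge3$ that number must divide $mf$, which forces $m=3$, $q\in\{2,8\}$ and the image to be the whole Galois group, of order $q+1$. That group is regular on the points of $N$, because its subgroup of order $3$ fixes none of them. Indeed, $c^q=\mu c$ with $\mu\in\F$ implies $\mu^3=1$, so $\mu=1$ and $c\in\F\cap N=0$.

\Case{3: $Q_U(x)\ne0$} Here $r=0$, and all $q^{b-1}(q-1)$ values of $c$ with $\Tr(c)\ne0$ occur. If $H$ is transitive, then $q^{b-1}$ divides the order of its image in $\Gal(K/\F_2)$. So either $b=1$, or $b=2$, $q\in\{2,4\}$ and the image has order $2f$.

Conversely, assume one of these conditions. Each $Q_U$ extends to a form of plus type on $\tV$. So it is enough to show that $H$ is transitive on the pairs $(Q',v)$, where $Q'$ has plus type and $Q'(v)=1$. We have $Q'=\Tr\circ Q_K$ for a unique $K$-form $Q_K$ of plus type whose polar form is the alternating $K$-form preserved by $H_0$. The group $H_0$ is transitive on these $K$-forms. The stabiliser of $Q_K$ contains $\Omega_m^+(K)$ or, by Lemma~\ref{L:facts}(a), $\SL_3(K)$, and so is transitive on the vectors with a given nonzero value of $Q_K$. This finishes the proof if $b=1$. If $b=2$, the possible values $Q_K(v)$ are the roots of $X^q+X+1$. This polynomial is irreducible over $\F_2$ for $q=2,4$, so its roots are permuted transitively by the stabiliser of $Q'$ in $\oH$.
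\end{proof}

\section{The other orthogonal groups}\label{S:O}

\begin{theorem}\label{T:O}
Let $V$ be orthogonal with $V^\perp=0$, and not of type $\Or_4^+$. Suppose that $H$ leaves invariant a nonstandard family $\cU$ and that $\Omega\not\le H$. Then $H$ is transitive on $\cU$ if and only if, after replacing $U$ by $U^\perp$ if necessary, a row of Table~$\ref{Tab:O}$ holds.
\end{theorem}

\begin{table}[ht]\small
\caption{The examples for Theorem~\ref{T:O}. In row 1, the stabiliser of $\cU$ in $\overline\Gamma$ is $\Sym_6$, acting on $\cU$ as on $3$-subsets.}\label{Tab:O}
\begin{tabular}{lllll}
\toprule
Row & $V$ & $r$ & $U/R$ & $H$\\
\midrule
1 & $\Or_4^-(3)$ & $1$ & point & $\oH=\PGL_2(5)$, transitive of degree $6$\\
2 & $\Or_6^+(2)$ & $2$ & point & $\Alt_7\nm H$, $H$ transitive on $\cP_2$\\
3 & $\Or_6^-(3)$ & $1$ & any & $2{\cdot}\PSL_3(4)\nm H$, $H$ transitive on $\cP_1$\\
4 & $\Or_6^-(3)$ & $2$ & point & $2{\cdot}\PSL_3(4)\nm H$\\
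5 & $\Or_7(q)$, $q$ odd & $1$ & type $\Or_4^-$ & $\G_2(q)\nm H$\\
6 & $\Or_8^+(q)$ & $1$ & anisotropic & $\Spin_7(q)\nm H$\\
7 & $\Or_8^+(2)$ & $1$ & anisotropic & $H=\Alt_9$, transitive on $\cP_1$\\
8 & $\Or_8^+(q)$, $q$ even & $0$ & dimension $3$ & $\Spin_7(q)\nm H$\\
9 & $\Or_8^+(3)$ & $3$ & point & $2{\cdot}\Omega_8^+(2)\nm H$, $H$ transitive on $\cP_3$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
By Lemma~\ref{L:red}, a transitive group $H$ is transitive on $\cP_{\max(r,1)}$, so it appears in Table~\ref{Tab:GGP}. If $r\ge1$ and both $U/R$ and $U^\perp/R$ contain singular points, then $H$ is also transitive on $\cP_{r+1}$, and the table shows that $V$ has type $\Or_6^+(2)$. Apart from that space, we may therefore assume that $r=0$ or that $U/R$ is an anisotropic point or line. When $r=0$, write $U\cap U^\perp=\la v\ra$. Then $H$ is transitive on $\cU$ if and only if it is transitive on nonsingular points and $H_{\la v\ra}$ is transitive on the nondegenerate subspaces of dimension $\dim U-1$ in the symplectic space $v^\perp/\la v\ra$. We go through Table~\ref{Tab:GGP}.

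\Case{$\Or_4^-(q)$} Here $|\cU|=(q^2+1)(q+1)/(2,q-1)$. If $q\ne3$ then $(q+1)/(2,q-1)$ divides $4f$, so $q=7$ and $\oH=\mathrm C_{50}\rtimes\mathrm C_4$. But the stabiliser $\mathrm{PGO}_4^-(7)$ of $\cU$ has no element of order $50$. If $q=3$, we may take $V$ to be the fully deleted permutation module of $\Sym_6$. Singular points correspond to partitions into two $3$-subsets, and the two members of $\cU$ on a singular point correspond to the two parts. The only $3$-homogeneous group of degree $6$ not containing $\Alt_6$ is $\PGL_2(5)$. This is row~1.

\Case{$\Or_5(3)$} Take $R=\la(1,1,1,0,0)\ra$. The $3$-cycle on the first three coordinates acts trivially on $W$, so $H_R$ induces a $2$-group. The families of nonsingular points of $W$ have sizes $3$ and $6$, so $H$ is intransitive.

\Case{$\Or_6^+(2)$} Here $\Gamma=\Sym_8$ and $H$ fixes a letter. Nonsingular points correspond to $2$-subsets, so $r\ne0$. If $r=1$ then $R$ corresponds to a partition into two $4$-subsets. The parts give two anisotropic lines of $W$, which contain all its nonsingular points. They are interchanged by $\Gamma_R$ but fixed by $H_R$. We may assume that $U/R$ is a point or a nondegenerate line, and then its nonsingular points lie in just one of these two lines. So $H$ is intransitive. If $r=2$ then $W$ has one nonsingular point, so $U\mapsto R$ is bijective. This is row~2.

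\Case{$H_0=2{\cdot}\PSL_3(4)<\Omega_6^-(3)$} Let $x$ be a singular point. The kernel of the action of $\Gamma_x$ on the points of $x^\perp/x$ is soluble. So by Lemma~\ref{L:facts}(e), $(H_0)_x$ induces $\Omega_4^-(3)\cong\Alt_6$ there. This group is transitive on each family of nonsingular points, nondegenerate lines or nondegenerate hyperplanes, which gives row~3. By the first case, it is also transitive on each family of lines with $r=1$. Hence, when $r=2$, any two members of $\cU$ whose radicals meet are in the same $H_0$-orbit. Since the collinearity graph on $\cP_1$ is connected, we obtain row~4.

\Case{$H_0=\G_2(q)$} If $U/R$ is a point and $U^\perp/R$ has minus type, then~\eqref{E:G2} gives row~5. Otherwise the stabiliser of $U/R$ in $\mathrm{GO}(W)$ is of type $\Or_1\times\Or_4^+$ or $\Or_2^-\times\Or_3$. Then a primitive prime divisor of $p^{4f}-1$ divides $|\cU|$ but not $|\Aut(H_0)|$, so $H$ is intransitive.

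\Case{$H_0=\Spin_7(q)$, or $H_0=\Alt_9$ with $q=2$} If $r=0$ we may take $\dim U=3$. Then $\Spin_7(q)$ is transitive by Lemma~\ref{L:facts}(b),(c), while $|\cU|=120\cdot336$ does not divide $|\Alt_9|$ when $q=2$. This gives row~8.

Let $r=1$ and choose a nonsingular vector $v\in U$. By Lemma~\ref{L:facts}(c),(d), it suffices to show that $(H_0)_v$ is transitive on the members of $\cU$ containing $v$. If $\dim U=2$, these correspond to the singular points of $v^\perp$, on which both $\G_2(q)$ and $\Sp_2(8)$ are transitive. If $\dim U=3$, then $U^\perp$ is a $5$-subspace of $v^\perp$ with $U^\perp/R$ nondegenerate of minus type. Transitivity then follows from~\eqref{E:G2} for $\G_2(q)$, and from Theorem~\ref{T:odd} for $\Sp_2(8).3$. This gives rows~6 and~7.

\Case{$\Or_8^+(3)$ with $r=3$} The plane $W$ has one nonsingular point of each type, so $U\mapsto R$ is bijective. This is row~9.

\Case{$H_0\le\SU_{n/2}(q)$ as in the last row of Table~\ref{Tab:GGP}} Here $H$ preserves a hermitian structure over $K=\F_{q^2}$. If $r=1$ then $H_R$ fixes the singular point $X=KR/R$ of $W$. As $\dim X^\perp/X\ge4$, some members of the family of $U/R$ lie in $X^\perp$ and some do not. If $r=0$ then $H_{\la v\ra}$ fixes $(Kv)^\perp$, and $U\cap(Kv)^\perp$ can be of plus or of minus type. Either way $H$ is intransitive.

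\smallskip
In the remaining cases $r\le1$ and $V$ has type $\Or_6^-(q)$, $\Or_8^+(3)$ or $\Or_{10}^-(2)$. Let $\rho$ be a primitive prime divisor of $p^{4f}-1$, or $13$, or $17$, respectively. Then $\rho$ divides the order of the isometry group of $W$ (or of $v^\perp/\la v\ra$ if $r=0$), but not the order of the stabiliser of $U/R$ (or of $U/\la v\ra$). So a transitive group $H$ has an element $g$ of order $\rho$. As $\rho$ does not divide $|\Aut(H_0)|$, the element $g$ centralises $H_0$. However $C_\Gamma(g)$ is soluble, and in type $\Or_6^-(q)$ its order divides $2f(q-1)^2(q^2+1)$. So it contains none of the listed groups $H_0$.
\end{proof}

\section{Orthogonal groups of plus type in dimension four}\label{S:O4}

Let $P=\mathrm{PG}(1,q)$, $T=\PSL_2(q)$ and $d=(2,q-1)$. The singular points of $V$ form the grid $P\times P$. The group $\overline\Gamma$ consists of those elements of $\mathrm{P\Gamma L}_2(q)\wr\mathrm C_2$ whose two components involve the same field automorphism, and $\overline\Omega=T\times T$ for $q\ge3$. Let $H^+$ be the subgroup of $\oH$ fixing both rulings, and let $A$ and $B$ be its two projections. If $\oH\ne H^+$ then $A$ and $B$ are conjugate. Up to taking perpendicular spaces, the families are as follows.
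\begin{itemize}
\item[$\circ$] $\cP_1=P\times P$, and $\cP_2$, the union of the two rulings.
\item[$\circ$] \emph{Tangent lines}, that is, lines with $r=1$. A family contains $(q-1)/d$ of them through each singular point.
\item[$\circ$] Nondegenerate hyperplanes (for $q$ even, hyperplanes with $r=0$). Their sections of the grid are the graphs of the elements $g\in\PGL_2(q)$, a family is a coset of $T$, and $(a,b)$ acts by $g\mapsto a^{-1}gb$.
\item[$\circ$] Hyperbolic lines, given by pairs $\{(x,y),(x',y')\}$ with $x\ne x'$ and $y\ne y'$.
\item[$\circ$] Anisotropic lines, given by pairs $\{(x,y),(x^q,y^q)\}$ with $x,y\in\mathrm{PG}(1,q^2)\setminus P$.
\end{itemize}
Let $D$ be the set of pairs $\{x,x^q\}$ with $x\in\mathrm{PG}(1,q^2)\setminus P$. By~\cite[Theorem~3.3]{GGP}, for $q\ge4$ a subgroup of $\mathrm{P\Gamma L}_2(q)$ not containing $T$ has the following properties.
\begin{itemize}
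\item[$\circ$] If it is transitive on $P$, then it lies in $\mathrm C_{q+1}\rtimes\mathrm C_{2f}$, or it normalises $2^2$ with $q\in\{5,7,11,23\}$, or it normalises $\Alt_5$ with $q\in\{9,11,19,29,59\}$.
\item[$\circ$] If it is transitive on the $2$-subsets of $P$, then $q=4$ and it is the Frobenius group $F_{20}$.
\item[$\circ$] If it is transitive on $D$, then it fixes a point of $P$, or it normalises $\mathrm C_3$ with $q=4$, or it normalises $\PSL_2(4)$ with $q=16$.
\end{itemize}
The factorisations that occur in (d) below are also known~\cite{LPS,LX}.

\begin{theorem}\label{T:O4}
Let $V$ have type $\Or_4^+(q)$ with $q\ge3$. Suppose that $H$ is transitive on a family $\cU$ and that $\Omega\not\le H$. Then, up to taking perpendicular spaces, one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $\cU=\cP_2$, $\oH\ne H^+$, and $A$ is transitive on $P$;
\item $\cU=\cP_1$, and $A$ and $B$ are transitive on $P$;
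\item $\cU$ consists of tangent lines, $A$ and $B$ are transitive on $P$, and either one of them contains $T$ or $q\in\{3,5,7,9,11\}$;
\item $\cU$ consists of hyperplanes with $r=0$, and $AB=AT=BT$ after conjugation in $\Gamma$;
\item $\cU$ consists of hyperbolic lines, $q=4$ and $\{A,B\}=\{F_{20},\Sym_5\}$;
\item $\cU$ consists of anisotropic lines, and $A$ and $B$ are transitive on $D$.
\end{enumerate}
In {\rm(b)--(f)}, if $q\ge4$ and $T\le A$, then $T\times1\le\oH$, and similarly for $B$. Conversely, condition {\rm(a)} implies transitivity, and so does each of {\rm(b)--(f)} if $H$ leaves $\cU$ invariant and $T\times1\le\oH$.
\end{theorem}

\begin{proof}
Part (a) and its converse are clear. Suppose that $\oH$ is transitive on $E\times E$, where $E$ is $P$, $D$ or the set of $2$-subsets of $P$. Then $A$ and $B$ are transitive on $E$. This is obvious if $\oH=H^+$. Otherwise $A$ and $B$ have the same number $s$ of orbits on $E$, and $H^+$ has at least $s^2$ and at most two orbits on $E\times E$. This proves (b), (f) and the first assertion in (c).

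For the converse statements, observe that $T$ is $2$-transitive on $P$, transitive on $\mathrm{PG}(1,q^2)\setminus P$, and regular on each of its cosets. Also $T_x\times1$ is transitive on the tangent lines of a given family through $(x,y)$. In each case we use $B$ to adjust the second coordinates, and then $T\times1$ to adjust the first.

Next suppose that $q\ge4$, $T\le A$ and $T\times1\not\le\oH$. By Goursat's lemma, $\oH$ has a normal subgroup $\Delta=\{(a,a^\alpha):a\in T\}$ with $\alpha\in\mathrm{P\Gamma L}_2(q)$. So $H$ preserves the graph $\cO$ of $\alpha$, the only $\Delta$-orbit of length $q+1$ on $\cP_1$. This rules out (b) and (c). It rules out (e), since hyperbolic lines can meet $\cO$ in $0$ or $2$ points. It rules out (d), since the number of fixed points of $g\alpha^{-1}$, as $g$ runs over a coset of $T$, has mean $1$ and is sometimes at least $2$. For (f), all $\Delta$-orbits would have equal length. But the stabiliser in $\Delta$ of $\{(x,y),(x^q,y^q)\}$ has order at least $(q+1)/d\ge3$ when $y=x^\alpha$, and order at most $2$ when $y\notin\{x^\alpha,(x^\alpha)^q\}$. It remains to finish (c), (d) and (e).

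\Case{(c)} Let $q\ge4$ and suppose that neither $A$ nor $B$ contains $T$. The tangent lines through $R=(x,y)$ are parametrised by slopes $\lambda\in\F^\times$, on which $H_R$ acts by maps $\lambda\mapsto c\lambda^{\pm p^i}$. An element $(a,b)\in\PGL_2(q)^2$ multiplies slopes by the ratio of the derivatives of $a$ at $x$ and of $b$ at $y$. Hence $(q-1)/d$ divides $2fe$, where $e$ is the least common multiple of the $p'$-parts of the orders of $A_x\cap\PGL_2(q)$ and $B_y\cap\PGL_2(q)$. If $q\in\{19,23,29,59\}$ then $e$ divides $6$, but $(q-1)/2$ does not divide $12$. For all other $q\notin\{5,7,9,11\}$ we have $e\mid d$, and $(q-1)/d$ does not divide $2fd$.

\Case{(d)} After conjugation we have $\cU=T$, and then $AT=BT$. It suffices to prove that $T\subseteq AB$. This is clear if $\oH=H^+$ or if $T\le A$, so assume neither. Put $A_1=A\cap\PGL_2(q)$ and $B_1=B\cap\PGL_2(q)$. Then $q(q^2-1)/d$ divides $2f|A_1|^2$. We apply Dickson's list of subgroups~\cite[II.8.27]{Hu} to $A_1$.

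If $A_1$ fixes a unique point of $P$, then $H$ fixes a singular point and is intransitive. If $A_1$ lies in a dihedral group of order $2(q\pm1)$, then $q\mid f$ for $q$ odd, and $(q\mp1)\mid f$ for $q$ even; both are impossible. If $A_1$ is any other subfield subgroup, then $q\ne8$, and a primitive prime divisor of $p^{2f}-1$ gives a contradiction. So $q$ is odd and $A_1$ is $\Alt_4$, $\Sym_4$ or $\Alt_5$. Then $q$ divides $225f$, so $q\in\{3,5,9,25,27\}$, and the divisibility condition leaves only $q=9$ with $A_1\cong\Alt_5$. If $A_1$ and $B_1$ were conjugate in $T\cong\Alt_6$, then $A_1\times B_1$, which is normalised by $\oH$, would have orbits of lengths $60$ and $300$ on $\cU$. So they are not conjugate, and $T=A_1B_1$.

\Case{(e)} Both $A$ and $B$ are transitive on $2$-subsets. If $q=3$, they contain $T=\Alt_4$. As $|\cU|=72$, the group $H^+$ contains a Sylow $3$-subgroup of $T\times T$, and hence contains its normal closure $T\times T$, contrary to $\Omega\not\le H$. For $q\ge4$, the groups $A$ and $B$ cannot both contain $T$, for the same reason. So $q=4$, and it remains to exclude $A\cong B\cong F_{20}$. In that case identify $P$ with $\F_5$ so that $A=B=\mathrm{AGL}_1(5)$. Each element of $\oH$ is $(x,y)\mapsto(ax+c,by+c')$, possibly followed by the interchange of coordinates. Here $ab$ is a square, since both components involve the same field automorphism. So $H$ preserves the quadratic character of $(x-x')(y-y')$, and is intransitive.
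\end{proof}

\begin{remark}\label{R:q2}
For $q=2$, the group $\Gamma=\Sym_3\wr\mathrm C_2$ acts on the six nonsingular points, with the two anisotropic lines as blocks. Singular points and tangent lines correspond to unordered pairs of nonsingular points from different blocks, and hyperbolic lines to ordered pairs. So $H$ is transitive on singular points, or on tangent lines, exactly when $9$ divides $|H|$. It is transitive on anisotropic lines, nonsingular points or hyperbolic lines exactly when it interchanges the blocks and $|H|$ is divisible by $1$, $3$ or $9$, respectively. For $\cP_2$, part (a) above still applies.
\end{remark}

This completes the proof of Theorem~\ref{T:A}.

\section{Subgroups with few orbits}\label{S:few}

In this section $V^\perp=0$. Every subspace of dimension $e$ contains a totally singular subspace of dimension at least $e/2-1$. A nondegenerate space of dimension $e$ and positive Witt index has at least $\theta^{e-2}$ singular points. So for $i<m$, each member of $\cP_i$ lies in at least $\theta^{n-2i-2}$ members of $\cP_{i+1}$, and counting flags gives
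\begin{equation}\label{E:size}
|\cP_r|\ge\theta^{\,r(n-3(r+1)/2)}\qquad(r\le m).
\end{equation}
Call two members of $\cP_r$ \emph{adjacent} if they meet in dimension $r-1$. The resulting graph is connected: if $x\in L'\setminus L$, then $x$ and a suitable hyperplane of $L$ span a neighbour of $L$ that meets $L'$ in a larger subspace.

\subsection{The exact threshold}

\begin{proposition}\label{P:irr}
Let $j\ge4$ and $n\ge28j$. If $H$ is irreducible and has at most $j$ orbits on $\cP_j$, then $\Omega\le H$ or Proposition~$\ref{P:max}${\rm(g)} holds.
\end{proposition}

\begin{proof}
Note that $n\ge112$. We show that $M$ has more than $j$ orbits on $\cP_j$ in each of cases (a)--(f) of Proposition~\ref{P:max}.

\Case{(a)} By~\eqref{E:size}, $|\cP_j|\ge\theta^{j(n-2j)}\ge\theta^{26n/7}>j|\oM|$.

\Case{(b)--(e)} We find an $M$-invariant set $\cO$ of singular points, with $|\cO|\le n^3\theta^{n/2+2}$, that contains $j$ independent pairwise perpendicular points. In (b), take the singular points lying in a sum of $u$ summands, where $u=1$ if $\dim V_1\ge3$ and $u=3$ otherwise. Grouping the summands $u$ at a time gives at least $(n-4)/4$ points as required, since a space of dimension $e\ge3$ has Witt index at least $e/4$. In (c), take the singular points spanned by pure tensors, and in (d) those spanned by vectors of $V_0$. In (e), take the singular points represented by vectors of weight at most $4$. Any four coordinates support such a point, so we may use $j$ disjoint sets of four coordinates.

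Since $n\ge28j$ we have $|\cO|<\theta^{n-2j}$. Fix $i$ with $0\le i\le j$, and start with the span of $i$ of our $j$ points. A totally singular subspace of dimension less than $j$ lies in at least $\theta^{n-2j}$ totally singular subspaces of the next dimension, and each point outside it lies in at most one of these. So we can extend step by step to some $L\in\cP_j$ without acquiring further points of $\cO$. Hence the $M$-invariant function $\dim\la L\cap\cO\ra$ takes the $j+1$ values $0,1,\dots,j$.

\Case{(f)} Let $e=n/b$, and let $w$ be the Witt index of the $K$-form. Choose $\lambda\in K\setminus\F$, and $\mu\in K^\times$ of trace $0$. If $x,y$ is a hyperbolic pair over $K$, then
\begin{equation}\label{E:pieces}
\la x,\lambda x\ra_\F,\qquad\la\mu x,y\ra_\F,\qquad\la x\ra_\F
\end{equation}
are totally singular. Suppose first that $w\ge j$. Using mutually orthogonal hyperbolic pairs, let $L$ be a sum of $c$, $c'$ and $j-2c-2c'$ subspaces of these three kinds. Then $\dim_KKL=j-c$, and $\kappa$ has rank $2c'$ on $KL$. So $M$ has at least $(h+1)(h+2)/2$ orbits, where $h=\lfloor j/2\rfloor$. As $h\ge2$, this is at least $2h+2>j$.

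Now let $w<j$, so that $e\le2j+1$. If $e\le2$ then case (a) applies, so assume that $e\ge3$ and hence $w\ge e/4$. Let $X$ be a totally singular $K$-subspace of $K$-dimension $i=\min(w,h)$. Then $bi\ge n/6$, since $bw\ge n/4$ and $bh\ge nh/(2j+1)\ge2n/11$. There are at least $\theta^{j(bi-j)}$ members of $\cP_j$ in $X$. Two of them that are equivalent under $M$ are equivalent under $\Gamma\mathrm L_i(K)$, which has order at most $\theta^{bi^2}n\log_2\theta$. Now
\[
j(bi-j)-bi^2=bi(j-i)-j^2\ge nj/12-j^2\ge nj/21>n/6 .
\]
So $M$ has at least $\theta^{n/6}/(n\log_2\theta)\ge2^{n/6}/n>j$ orbits.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:B}$]
By Lemma~\ref{L:LW}, we may assume that $\cU=\cP_j$. Put $\nu=n-t-\varepsilon$, where $\varepsilon=1$ if the form is quadratic and $q$ is even, and $\varepsilon=0$ otherwise. Thus $\nu+1\ge n-t\ge29j$. Assuming only $t\le j$ and $\nu+1\ge29j$, we show that if $\Omega\not\le H$ then there is an $H$-invariant section $V'$, with a nondegenerate form, whose parameters satisfy $t'<t$ and $\nu'\ge\nu$. Repeating this step, we reach a section of dimension at least $\nu+1\ge n-t$ on which $H$ is classical.

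If $H$ is irreducible, then by Proposition~\ref{P:irr} it preserves a quadratic form on the symplectic space $V$. Let $V'$ be $V$ with this form. Then $\cP_j(V')$ is a proper subset of $\cP_j$, so $t'\le t-1$, while $\varepsilon$ increases by $1$.

Now let $H$ be reducible, and let $Y$ be a nonzero invariant subspace of least dimension $y\le n/2$. Then $Y$ is nondegenerate, totally singular, or a nonsingular point with $Y\le Y^\perp$. For $L\in\cP_j$ let $\iota(L)$ be the rank of $\beta$ on $L\times Y$. We claim that $\iota$ takes every value from $0$ to $c=\min(y,j)$. It takes the value $0$, since $\dim Y^\perp\ge2j+2$. To obtain $c$, choose $Y_0\le Y$ of dimension $c$ and a complement $S$ to $Y_0^\perp$ in $V$. The space $(S+Y_0)^\perp$ contains a sum of $c$ hyperbolic planes, so there is a linear map $\psi\colon S\to(S+Y_0)^\perp$ that negates the form. Then $\{s+\psi(s):s\in S\}$ is totally singular and pairs nondegenerately with $Y_0$. Any $L\in\cP_j$ containing it has $\iota(L)=c$. As $\iota$ changes by at most $1$ between adjacent subspaces, the claim follows.

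Since $t\le j$, we deduce that $y<j$ and that $H$ has at most $t-y$ orbits on the members of $\cP_j$ in $Y^\perp$. Put $V'=Y^\perp/(Y\cap Y^\perp)$. Every member of $\cP_j(V')$ is the image of a member of $\cP_j$ in $Y^\perp$ that meets $Y$ trivially. There are three cases.
\begin{itemize}
\item[$\circ$] If $Y$ is nondegenerate, then $n'=n-y$ and $t'\le t-y$.
\item[$\circ$] If $Y$ is totally singular, then $\dim(L\cap Y)$ takes each of the values $1,\dots,y$ for subspaces $L\le Y^\perp$. So $n'=n-2y$ and $t'\le t-2y$.
\item[$\circ$] Otherwise $V'$ is symplectic, $n'=n-2$, $t'\le t-1$, and $\varepsilon$ decreases by $1$.
\end{itemize}
In each case $t'<t$ and $\nu'\ge\nu$.
\end{proof}

\begin{remark}\label{R:sharp}
Let $V$ be symplectic with $m\ge2j$, so that $\cP_j$ has depth at least $j$. The stabiliser of a maximal totally singular subspace $E$ has exactly $j+1$ orbits on $\cP_j$, distinguished by $\dim(L\cap E)$, and its composition factors on $V$ have dimension $n/2$. So the bound $t\le j$ in Theorem~\ref{T:B} cannot be relaxed, and Theorem~\ref{T:C} needs a bound on $k$ that is linear in $t$. Also, by Witt's theorem, $\Sp_m(q^2)$ has just three orbits on $\cP_3$. They are given by $(c,c')=(0,0),(1,0),(0,1)$ in case (f) above. So Theorem~\ref{T:B} fails for $j=3$.
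\end{remark}

\subsection{Arbitrary families}
We need one further observation. The group $I$ is transitive on the nonzero singular vectors, and there are at least $\theta^{n-2}$ of them. So, by averaging, for any set $\cO$ of nonzero vectors,
\begin{equation}\label{E:avg}
\text{some $L\in\cP_r$ satisfies $|L\cap\cO|\le|\cO|\,\theta^{r+2-n}$.}
\end{equation}

\begin{proof}[Proof of Theorem~$\ref{T:C}$]
We may assume that $k\le n/2$. Throughout we take $C$, and hence $n/t$, to be sufficiently large. Put $j=\max(t,4)$. Then $U$ contains a totally singular $j$-subspace. If $U^\perp$ contains a sum of $j$ hyperbolic planes, Theorem~\ref{T:B} applies. Otherwise $\dim U^\perp/R\le2j$, so $r\ge n/2-2j$. Also $H$ has at most $t$ orbits on $\cP_r$.

We first reduce to the irreducible case. Let $Y$ be an $H$-invariant subspace, possibly zero, whose dimension $y$ is as large as possible subject to $y\le n/2$. The function $\dim(L\cap Y^\perp)$ on $\cP_r$ changes by at most $1$ between adjacent subspaces. It takes a value at least $\min(r,(n-y)/2-1)\ge r-y/2-1$, and by~\eqref{E:avg} a value at most $\max(0,r-y)+3$. Since $r\ge n/3\ge2y/3$, it takes at least $y/6-3$ values. Hence $y\le6t+18\le24t$.

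Let $V'=Y^\perp/(Y\cap Y^\perp)$, which has codimension at most $48t$. It carries the induced form, or the induced alternating form if $Y\cap Y^\perp$ is not totally singular. If $H$ were reducible on $V'$, there would be an invariant subspace $X>Y$ of dimension at most $y+n/2$. Then $X$ or $X^\perp$ would contradict the choice of $Y$. So $H$ is irreducible on $V'$. For $L\in\cP_r$, the image of $L\cap Y^\perp$ in $V'$ is totally singular, of some dimension $r'\ge r-2y$. By Witt's theorem $I_Y$ induces the full isometry group of $V'$, so every member of $\cP_{r'}(V')$ is such an image. Hence $H$ has at most $t$ orbits on $\cP_{r'}(V')$.

If $V'$ is symplectic and Proposition~\ref{P:max}(g) holds for it, we use the quadratic form instead. If its Witt index is less than $r'$, we also replace each totally isotropic $r'$-subspace by its hyperplane of singular vectors. After changing notation, $H$ is irreducible on $V$ and has at most $t$ orbits on $\cP_r$, where $r\ge n/3$, the ratio $n/t$ is large, and (g) does not hold. We must show that $\Omega\le H$.

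Suppose not, and take $M$ as in Proposition~\ref{P:max}. By~\eqref{E:size}, $|\oM|\ge\theta^{n^2/8-3n/4}/t\ge\theta^{n^2/9}$. This excludes (a) and (e). In (b) it forces $s\le10$, since $|\oM|\le\theta^{n^2/s+O(n\log n)}$. In the same way $b\le10$ in (d) and (f), and in (c) we have $s=2$ and $\dim V_1\le3$.

\Case{(b), (c), (d)} Let $\mathcal X$ be the set of summands $V_i$, of subspaces $x\otimes V_2$ with $0\ne x\in V_1$, or of additive subgroups $\lambda V_0$ with $\lambda\in\F^\times$, respectively. Define
\[
\iota(L)=\max_{X\in\mathcal X}\log_\theta|L\cap X|\qquad(L\in\cP_r).
\]
This function is $M$-invariant and changes by at most $1$ between adjacent subspaces. The union of the members of $\mathcal X$ has at most $\theta^{n/2+4}$ elements, so $\iota$ takes a value at most $7$ by~\eqref{E:avg}. The totally singular subspaces described in Proposition~\ref{P:max} (in (b), a maximal one in $V_1$) give a value at least $n/40$. So $M$ has at least $n/40-7>t$ orbits, a contradiction.

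\Case{(f)} Let $\iota(L)$ be the rank of $\kappa$ on $KL$. It changes by at most $2$ between adjacent subspaces. A maximal totally singular $K$-subspace has $\F$-dimension $bw\ge n/2-10$, where $w$ is the Witt index over $K$. So it meets some $L\in\cP_r$ in codimension at most $10$, and then $\iota(L)\le20$. On the other hand, some $L$ contains a sum of $\min(w,\lfloor r/2\rfloor)\ge n/40$ subspaces of the second kind in~\eqref{E:pieces}, and then $\iota(L)\ge n/20$. So $M$ has at least $n/40-10>t$ orbits, again a contradiction.
\end{proof}

\end{document}
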